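\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\operatorname{GL}}

\title[Polyhedral Shadows in Dimension Four]{Polyhedral Shadows in Dimension Four and Derivations on Real Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

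\begin{abstract}
We prove that every compact convex semialgebraic subset of $\R^4$ lies within distance $\eps$ of the projection of a polyhedron with $\eps^{-o(1)}$ facets. Thus an approximate form of the Helton--Nie conjecture holds up to dimension four, and it holds with linear in place of semidefinite programming. Four is the largest dimension in which this is true. The proof passes to a non-archimedean real closed field. There we use bounded derivations to show that a nonnegative kernel of rank at most five is locally a limit of sums of products of squares $(\varphi(x)-\psi(y))^2$.
\end{abstract}
\maketitle

\section{Introduction}
A set $Q\subseteq\R^n$ is a \emph{polyhedral shadow of size $N$} if it is an affine image of a polyhedron described by $N$ linear inequalities and any number of linear equations. Allowing a linear matrix inequality instead gives the \emph{spectrahedral shadows}. For a compact convex set $K\subset\R^n$ let $\xc_\eps(K)$ be the least size of a polyhedral shadow $Q$ with
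$$K\subseteq Q\subseteq K+\eps B,$$
where $B$ is the Euclidean unit ball.

Helton and Nie \cite{HN} conjectured that every convex semialgebraic set is a spectrahedral shadow. Scheiderer proved this in the plane \cite{S1} and disproved it in general \cite{S2}. Bodirsky, Kummer and Thom \cite{BKT} showed that it fails for the copositive cones of size at least five, and a recent preprint \cite{OAI} shows that it fails for some hyperbolicity cones. This leaves the question of the dimension up to which standard conic programming can handle \emph{all} convex semialgebraic sets. As far as we know, the conjecture is open in dimension four.

Solvers work to finite accuracy, so we ask how the size of a description has to grow with the accuracy. The classical bound is $\xc_\eps(K)=O(\eps^{-(n-1)/2})$, which uses no projection \cite{Du,BI}. Ben-Tal and Nemirovski \cite{BN} discovered that size $O(\log(1/\eps))$ suffices for a ball. Their construction carries over to sets with a second-order cone representation, and by \cite{S3} these include all closed convex semialgebraic subsets of the plane. In dimension four this route is closed: the positive semidefinite $3\times3$ Hankel matrices of trace one have no such representation \cite{F1}. Small linear descriptions are known for special families, such as cyclic polytopes \cite{BFMP}. For random polytopes of fixed dimension, however, projecting saves only a square root \cite{KSZ}. Lower bounds for approximating spectrahedra of growing dimension are proved in \cite{BFPS,F2}.

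We determine the dimensions in which projecting removes the power of $1/\eps$ for every convex semialgebraic set.

\begin{thm*}[see Theorem \ref{thm:main} and Proposition \ref{prop:five} below]
For $n\geq1$ the following are equivalent:
\begin{enumerate}
\item For every compact convex semialgebraic set $K\subset\R^n$ and every $\eta>0$ we have $\xc_\eps(K)=O(\eps^{-\eta})$ as $\eps\to0$.
\item $n\leq4$.
\end{enumerate}
\end{thm*}

The substance of the theorem is the implication $(2)\Rightarrow(1)$, which needs no assumption on smoothness, curvature or degree. The converse follows from a standard Fourier estimate. It is included to show that the dimension cannot be raised, and we claim no novelty for it. Our result does not decide the exact Helton--Nie conjecture in $\R^4$. The proof gives no explicit constants, and we do not know whether $\eps^{-\eta}$ can be replaced by a power of $\log(1/\eps)$.

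As in \cite{S1,S3,BKT}, we work over a real closed field with infinitesimals. In \cite{BKT} completely positive maps of such a field obstruct representations. Here derivations of the field help to construct them. They express that a point is generic, and at a generic point a nonnegative kernel of small rank can vanish in very few ways.

The proof is organized as follows. In Section \ref{sec:fact} we reduce the problem to approximating the slack function of $K$, a kernel of rank at most five, by short sums of nonnegative products. Squares $(\varphi(x)-\psi(y))^2$ have such approximations, and so do their sums and products. Section \ref{sec:rank} contains three lemmas on polynomial kernels, which is the only place where the number five matters. In Section \ref{sec:local} we use them to decompose convergent power series of rank five. We complete one square after another, as in the lemma of Fefferman and Phong \cite{FP}, and the rank bound lets us separate the variables in each square. In Section \ref{sec:global} we cut the domain of the slack function into few cells and show that, in an ultraproduct, each pair of cells is covered by a power series of this kind. The required derivations are constructed in Appendix \ref{app:der}. Section \ref{sec:five} treats dimension five.

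\section{Approximate factorizations}\label{sec:fact}
\begin{Def}
For a function $f\colon\sX\times\sY\to\R_{\geq0}$ let $\rk_\eps(f)$ be the least $N$ for which there are functions $a_i\colon\sX\to\R_{\geq0}$ and $b_i\colon\sY\to\R_{\geq0}$ with
$$\Big|f(x,y)-\sum_{i=1}^Na_i(x)b_i(y)\Big|\leq\eps\quad\text{for all }x,y.$$
\end{Def}

If $\sX$ and $\sY$ are partitioned into finitely many cells, then $\rk_\eps(f)$ is at most the sum of its values on the products of two cells. The next lemma is an approximate version of Yannakakis' theorem \cite{Ya,BFPS}. The choice of constraints by a determinant follows \cite{Ro}.

\begin{lem}\label{lem:yann}
Let $K\subseteq B$ be compact and convex with $0$ in its interior. Let $t(x,y)=1-\langle x,y\rangle$ on $K\times K^\circ$, where $K^\circ$ is the polar, and let $M=\rk_\eps(t)+n+1$. Then $\xc_{2M\eps}(K)\leq3M$.
\end{lem}

\begin{proof}
Take a shortest approximation $\langle a(x),b(y)\rangle$ of $t$. No $a_i$ vanishes identically, so the vectors $c(y)=(1,y,b(y))\in\R^M$ form a bounded set. Choose among them a basis $c(y_1),\dots,c(y_m)$ of their span whose determinant has at least half the supremal absolute value. By Cramer's rule every $c(y)$ is a linear combination of this basis with coefficients in $[-2,2]$. Put
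$$Q=\{x\mid\exists a\geq0\colon\ |1-\langle x,y_j\rangle-\langle a,b(y_j)\rangle|\leq\eps\text{ for }j=1,\dots,m\}.$$
This is a polyhedral shadow of size at most $3M$ containing $K$. For $x\in Q$ and $y\in K^\circ$ we get $1-\langle x,y\rangle\geq\langle a,b(y)\rangle-2M\eps\geq-2M\eps$. Hence $Q\subseteq(1+2M\eps)K$.
\end{proof}

The following is the folding construction of \cite{BN}.

\begin{lem}\label{lem:fold}
Let $f$ be a sum of at most $C$ products, each with at most $C$ factors of the form $(\varphi(x)-\psi(y))^2$, where $\varphi,\psi$ are arbitrary functions bounded in absolute value by $\eps^{-C}$. Then $\rk_\eps(f)\leq(\log(1/\eps))^{C'}$ for small $\eps$, where $C'$ depends only on $C$.
\end{lem}

\begin{proof}
Write $s_+=\max(s,0)$. For $a,b\in[0,1]$ we have
$$(a-b)^2=\big(|a-\tfrac12|-|b-\tfrac12|\big)^2+4(a-\tfrac12)_+(\tfrac12-b)_++4(\tfrac12-a)_+(b-\tfrac12)_+.$$
The first summand is of the same kind on an interval of half the length. After $j$ steps we have approximated $(a-b)^2$ within $4^{-j}$ by $2j$ nonnegative products. By rescaling, each factor of $f$ can be approximated within any fixed power of $\eps$ by $O(\log(1/\eps))$ nonnegative products. Multiplying out gives the claim.
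\end{proof}

\section{Polynomial kernels of rank five}\label{sec:rank}
In this section $\kappa$ is a real closed field. The \emph{rank} of a polynomial $k(x,y)$ in two groups of variables is the rank of its coefficient matrix, whose rows and columns are indexed by the monomials in $x$ and in $y$. It equals the dimension of the span of the polynomials $k(\cdot,y_0)$, and it does not increase when polynomials are substituted for $x$ and for $y$ separately.

We call $v(u,w)$ \emph{mixed} if $v(u,0)=v(0,w)=0$. The \emph{mixed part} $C^{\rm mix}$ of a polynomial $C(u,w)$ is the sum of its mixed terms. A polynomial is \emph{essential} if no nonzero translation leaves it invariant. Throughout, $\varphi(u)$ and $\psi(w)$ denote surjective linear maps onto a common space $\kappa^m$.

\begin{lem}\label{lem:forms}
Let $P$ be a nonnegative essential form of degree $e>0$ on $\kappa^m$. If $P(p-p')$ has rank at most five, then $P$ is a positive definite quadratic form, or $m=1$ and $e=4$.
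\end{lem}

\begin{proof}
The degree is even, and the case $e=2$ is clear. The rank is the dimension of the span of all partial derivatives of $P$ of all orders. This graded space is nonzero in each of the degrees $0,\dots,e$ and has dimension $m$ in degree $e-1$. Hence $e+m\leq5$.
\end{proof}

\begin{lem}\label{lem:quad}
Let $Q$ be a positive definite quadratic form on $\kappa^s$, $s\geq1$, and let $v(u,w)$ be a vector of $s$ mixed polynomials. Let $P$ be zero or a nonnegative form of degree $e\geq4$. If
$$Q(\xi-\xi'-v(u,w))+P(\varphi(u)-\psi(w))$$
has rank at most five with respect to $(\xi,u)$ and $(\xi',w)$, then $v=0$ and $P=0$.
\end{lem}

\begin{proof}
We may assume that $Q=|\cdot|^2$. Restrict $\xi$ and $\xi'$ to the line spanned by a unit vector $n$. The kernel becomes
$$(\xi-\xi')^2-2(\xi-\xi')v_n+C,\qquad v_n=\langle n,v\rangle,\quad C=|v|^2+P(\varphi(u)-\psi(w)).$$
Use the entries of $\xi^2$, $\xi\xi'$ and $\xi'^2$ as pivots. What remains of the coefficient matrix is
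\begin{equation}\label{eq:block}
\begin{pmatrix}-2v_n&0\\C^{\rm mix}&2v_n\end{pmatrix},
\end{equation}
where polynomials stand for their coefficient matrices. So \eqref{eq:block} has rank at most two.

If $\varphi(u_0)=\psi(w_0)=p$, we may restrict further to $u=\sigma u_0$ and $w=\tau w_0$. Then $P(\varphi(u)-\psi(w))$ becomes $P(p)(\sigma-\tau)^e$. The mixed part of $(\sigma-\tau)^e$ has rank $e-1\geq3$. Thus $v=0$ implies $P=0$.

Suppose that $v\neq0$, and choose $n$ with $v_n\neq0$. By \eqref{eq:block} we have $v_n=f(u)g(w)$. The linear space $\{\varphi(u_0)=\psi(w_0)\}$ projects onto both factors, so it contains a point with $f(u_0)g(w_0)\neq0$. Restrict to the corresponding lines. Let $\sigma^a\tau^b$ be the lexicographically largest monomial occurring in $v$, so that $a,b\geq1$. Now choose $n$ anew, in the direction of the coefficient of this monomial. Again $v_n=f(\sigma)g(\tau)$, with $\deg f=a$ and $\deg g=b$. Since \eqref{eq:block} has rank at most two, there are polynomials $F,G$ with
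$$C^{\rm mix}=f(\sigma)G(\tau)+F(\sigma)g(\tau).$$
The right-hand side does not contain $\sigma^{2a}\tau^{2b}$. But this monomial has a positive coefficient in $|v|^2$ and a nonnegative one in $P(p)(\sigma-\tau)^e$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:quart}
Let $v,a_2,a_3,a_4\in\kappa[u,w]$ with $v$ mixed, and let
$$k(\xi,u,w)=(\xi-v)^4+a_2(\xi-v)^2+a_3(\xi-v)+a_4.$$
If $k(\xi-\xi',u,w)$ has rank at most five, then $v=0$. If moreover $k$ is nonnegative and the $a_j$ are polynomials in $\varphi(u)-\psi(w)$, then the $a_j$ are constant.
\end{lem}

\begin{proof}
Let $\partial=\partial/\partial\xi$. A monic quartic has a unique expression $\exp(\sum_{j=1}^4\lambda_j\partial^j)\xi^4$. For $k$ we find
$$\lambda_1=-v,\qquad12\lambda_2=a_2,\qquad24\lambda_3=a_3,\qquad24\lambda_4=a_4-a_2^2/12.$$
The span of the polynomials $k(\xi-\xi_0',u,w_0)$ contains the five independent polynomials $\partial^jk(\xi,u,0)$, $0\leq j\leq4$, so these form a basis. Therefore
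$$k(\xi,u,w_0)=\Big(1+\sum_{j=1}^4\gamma_j\partial^j\Big)k(\xi,u,0)$$
with $\gamma_j\in\kappa$ depending on $w_0$. Taking logarithms modulo $\partial^5$, we see that $\lambda_j(u,w_0)-\lambda_j(u,0)$ is independent of $u$. So each $\lambda_j$ has mixed part zero, and in particular $v=0$.

Under the additional assumptions it follows that $a_2$, $a_3$ and $\ell=a_4-a_2^2/12$ are affine functions of $p=\varphi(u)-\psi(w)$. If $a_2$ is not constant, move $p$ along a ray on which $a_2\to-\infty$, and put $\xi^2=-a_2/2$. Then $k=-a_2^2/6+a_3\xi+\ell$ is eventually negative. So $a_2$ is constant. For each fixed $\xi$ the polynomial $k$ is now a nonnegative affine function of $p$, hence constant in $p$.
\end{proof}

\begin{ex}\label{ex:six}
The kernel $(\xi-\xi'-uw)^2$ has rank six, so the bound in Lemma \ref{lem:quad} is sharp. We will meet this kernel again in Section \ref{sec:five}.
\end{ex}

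\section{Elementary power series}\label{sec:local}
Let $L$ be a real closed field that is complete for a nontrivial non-archimedean absolute value such that $0\leq a\leq b$ implies $\|a\|\leq\|b\|$. Its valuation ring is $\fo$, and its residue field $\kappa$ is real closed. We work in the Tate algebra $L\langle X,Y\rangle$ of power series in two tuples of variables whose coefficients tend to zero. For $0<\rho\leq1$ put
$$\|f\|_\rho=\max_\alpha\|f_\alpha\|\rho^{|\alpha|},\qquad\|f\|=\|f\|_1,\qquad\cO=\{f\mid\|f\|\leq1\}.$$
These norms are multiplicative. Hensel's lemma and Weierstrass preparation hold in $\cO$; see \cite{BGR}.

A series is \emph{small} if its norm is less than one. Each $f\in\cO$ has a \emph{reduction} $\bar f\in\kappa[X,Y]$. The \emph{leading form} of $f\neq0$ is the reduction of $f/c$, where $c\in L_{>0}$ has norm $\|f\|$. It is defined up to a positive factor and need not be homogeneous. We write $f\geq0$ if $f$ is nonnegative at all points with coordinates in $\fo$. Then its leading form is nonnegative too.

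\begin{Def}
Let $\cS_\rho$ be the closure, with respect to $\|\cdot\|_\rho$, of the set of sums of products of squares $(\varphi(X)-\psi(Y))^2$, where $\varphi,\psi$ are polynomials over $L$. A series is \emph{elementary} if it lies in $\cS_\rho$ for every $\rho<1$.
\end{Def}

Sums and products of elementary series are elementary. We will use two kinds of \emph{admissible changes} of the variables.
\begin{itemize}
\item A \emph{coordinate change} introduces new variables $\Phi(X)$ and $\Psi(Y)$, where $\Phi,\Psi$ have entries in $\cO$ and reduce to invertible linear maps.
\item A \emph{shrinking} substitutes $\varpi X,\varpi Y$ for $X,Y$, where $\varpi\in L_{>0}$ has norm less than one but as close to one as we wish.
\end{itemize}
Shrinking replaces the reduction of $f\in\cO$ by its constant term. If $\|\varpi\|$ is close enough to one, it replaces the leading form of a given series by its lowest homogeneous component, and it preserves finitely many given strict inequalities between norms. We always choose $\varpi$ in this way.

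\begin{rem}\label{rem:changes}
To prove that $f\in\cS_\rho$ for a given $\rho<1$, we may first make finitely many admissible changes and then prove that $f$ is elementary in the new variables. Indeed, with $\|\varpi\|$ close enough to one, the new variables have $\|\cdot\|_\rho$-norm at most some $\rho'<1$. So substituting them maps $\cS_{\rho'}$ into $\cS_\rho$.
\end{rem}

\begin{lem}\label{lem:finish}
Let $G_1,\dots,G_p$ be series of the form $\varphi(X)-\psi(Y)$. Let $H$ be a quadratic form, or a quartic form if $p=2$, with coefficients in $\cO$. Suppose that these coefficients reduce to constants and that the reduced form is positive definite over $\kappa$. Then $H(G_1,\dots,G_p)$ is elementary. In particular, every series with reduction $1$ is elementary.
\end{lem}

\begin{proof}
By approximation we may assume that the coefficients of $H$ are polynomials. Then $H=H_0+\sum_{l=1}^Mc_lX^{\beta_l}Y^{\gamma_l}G^{\alpha_l}$, where $H_0$ has coefficients in $\fo$, the $c_l\in\fo$ are small, and $M\geq1$. Give each summand the share $H_0/M$. Dropping the index $l$, write $c=\delta^3$, $a=\delta X^\beta$ and $b=\delta Y^\gamma$. Then
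$$\frac{H_0}M+\delta abG^\alpha=\frac14\sum_{\sigma,\tau=\pm1}(1+\sigma a)(1+\tau b)\Big(\frac{H_0}M+\sigma\tau\delta G^\alpha\Big).$$
The first two factors are squares of series in $X$ and in $Y$, by the binomial series. The last factor is a positive definite form over $L$, because its reduction is positive definite. Being quadratic or a binary quartic, it is a sum of products of squares of linear forms in the $G_i$.
\end{proof}

\begin{Def}
An \emph{operator} is a derivation $\nabla=\Xi-D$ of the Tate algebra, where
\begin{itemize}
\item $\Xi$ is a vector field whose components lie in $\cO$ and reduce to constants;
\item $D$ is a derivation of $L$, acting on coefficients, with $\|Da\|\leq\theta\|a\|$ for some $\theta<1$.
\end{itemize}
The constant vector $\bar\Xi$ is the \emph{direction} of $\nabla$.
\end{Def}

We have $\|\nabla f\|\leq\|f\|$, and on reductions $\nabla$ acts as the derivative in its direction. A coordinate change takes operators to operators and acts linearly on their directions. After a shrinking, $\varpi\nabla$ is an operator with the same direction. Operators can also be \emph{restricted to a graph} $z=V$, where $z$ is a tuple of variables and $V$ has entries in $\cO$ that depend on the other variables. The restriction is the operator $h\mapsto(\nabla h)|_{z=V}$ on series in the other variables. Its direction is obtained by omitting the $z$-components.

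From now on we split $X=(z,u)$ and $Y=(z',w)$, where $z$ and $z'$ have the same length $s\geq0$. A series in $(u,z',w)$ is \emph{mixed} if it vanishes for $u=0$ and for $w=0$. A set of operators in the variables $(u,z',w)$ is \emph{full} if the span of its directions projects onto the $(u,z')$-space and onto the $(z',w)$-space.

\begin{rem}\label{rem:inv}
Suppose that some polynomials in $\kappa[u,z',w]$ are killed by the directions of a full set. Divide out all translations that leave each of them invariant. By fullness, the $u$-space and the $w$-space both map onto the quotient. Hence they are polynomials in
$$\varphi(u)-\psi(w)-\chi(z')$$
with $\varphi,\psi,\chi$ linear and $\varphi,\psi$ surjective. A single such polynomial is essential in this expression.

This applies to the leading form of a series $\beta\neq0$ with $\nabla\beta\in\cO\beta$ for all $\nabla$ in a full set. Indeed, a directional derivative of a nonzero polynomial can be a multiple of it only if the derivative is zero.
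\end{rem}

\begin{lem}\label{lem:straight}
Let $V_1,\dots,V_s$ be series in $(u,Y)$ with $\|V_i-z_i'\|\leq\theta_i<1$. There is a coordinate change to $(Z,u)$ and $(Z',w)$, reducing to the identity, such that
$$z-V=M\cdot(Z-Z'-v).$$
Here $v_i(u,Z',w)$ is mixed with $\|v_i\|\leq\theta_i$, and the entries in the $i$-th row of the matrix $M-I$ have norm at most $\theta_i$.
\end{lem}

\begin{proof}
Put $Z'=V|_{u=0}$ and regard $V$ as a series $V(u,Z',w)$. Then $V(0,Z',w)=Z'$ and $\|V_i-Z_i'\|\leq\theta_i$. Let $\Phi(u,Z)=V(u,Z,0)$ and define $Z$ by $z=\Phi(u,Z)$. Define $v$ by $\Phi(u,Z'+v)=V(u,Z',w)$. Since $\|\Phi_i-Z_i\|\leq\theta_i$, we have $\|v_i\|\leq\theta_i$. Clearly $v$ vanishes for $w=0$. It vanishes for $u=0$ because $\Phi(0,Z)=Z$. Finally, $z-V=\Phi(u,Z)-\Phi(u,Z'+v)$, and divided differences give $M$.
\end{proof}

Let $\sigma\in(0,\infty]$. We say that $f$ has \emph{rank five below $\sigma$} if the following holds: whenever we substitute $X=X(\xi)$ and $Y=Y(\xi')$, with series of norm at most one in two new tuples of variables, and the result is nonzero of norm less than $\sigma$, its leading form has rank at most five. This property survives admissible changes. A series $\sum_{i=1}^5a_i(X)b_i(Y)$ has rank five below $\infty$, since the $6\times6$ minors of its coefficient matrix vanish after any such substitution.

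\begin{Def}\label{def:nf}
A \emph{normal form of order $s$} below $\sigma$ is an expression
$$f=\sum_{i,j=1}^sq_{ij}g_ig_j+\beta,\qquad g_i=\mu_i(z_i-z_i'-v_i).$$
Here $\mu_i\in L^\times$, the symmetric matrix $(q_{ij})$ has entries in $\cO$ and a constant positive definite reduction, and $v_i,\beta$ are series in $(u,z',w)$. We require:
\begin{enumerate}
\item The $v_i$ are mixed, and $\|\beta\|$ and all $\|\mu_iv_i\|^2$ are less than $\min(\sigma,\|\mu_1\|^2,\dots,\|\mu_s\|^2)$.
\item $\beta\geq0$, and $\nabla\beta\in\cO\beta$ for all $\nabla$ in a full set of operators.
\end{enumerate}
\end{Def}

Normal forms survive shrinking, with $\mu_i$ replaced by $\varpi\mu_i$. Since a mixed series has no terms of degree less than two, shrinking multiplies $\|\mu_iv_i\|$ by at most $\|\varpi\|^2$.

\begin{lem}\label{lem:step}
Let $f$ have a normal form of order $s\geq0$ below $\sigma$. Suppose that $\|\mu_iv_i\|^2\leq\|\beta\|$ for all $i$, and that the leading form of $\beta$ is a nonzero quadratic form. Then, after admissible changes, $f$ has a normal form of larger order below $\sigma$.
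\end{lem}

\begin{proof}
Choose $\mu\in L$ with $\|\mu\|^2=\|\beta\|$. By Remark \ref{rem:inv} we can make a linear coordinate change fixing $z$ and $z'$, after which $u=(u^1,u^2)$, $w=(w^1,w^2)$, and $\beta/\mu^2$ reduces to $P(u^1-w^1)$ with $P$ positive definite. The $v_i$ may cease to be mixed, but we will use only their norms.

By Hensel's lemma the equations $\partial\beta/\partial u^1=0$ have a solution $u^1=V^1(u^2,Y)$ that reduces to $w^1$. Taylor expansion gives
$$\beta=\beta_1+\mu^2\sum_{k,l}q'_{kl}(u^1_k-V^1_k)(u^1_l-V^1_l),\qquad\beta_1=\beta|_{u^1=V^1}.$$
Here $(q'_{kl})$ reduces to the matrix of $P$, and $\beta_1\geq0$ satisfies $\|\beta_1\|<\|\mu\|^2$.

Restrict the operators to the graph $u^1=V^1$. Since $\beta-\beta_1$ vanishes to second order there, the restrictions satisfy $\nabla\beta_1\in\cO\beta_1$. The old directions kill $P(u^1-w^1)$, so their $u^1$- and $w^1$-components agree. Hence the restrictions form a full set for the new splitting, in which $u^1$ is appended to $z$ and $w^1$ to $z'$.

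For each new index $i$ put $\mu_i=\mu$, and let $V_i$ be the corresponding entry of $V^1$. For each old index put $V_i=z_i'+v_i|_{u^1=V^1}$. Since $\|\mu_iv_i\|\leq\|\mu\|$, the series $g_i$ differs from $\mu_i(z_i-V_i)$ by an $\cO$-linear combination of the $\mu(u^1_k-V^1_k)$. Therefore $f-\beta_1$ is a quadratic form in the $\mu_i(z_i-V_i)$, with $i$ running over old and new indices. Its matrix is congruent under $\GL(\cO)$ to the block diagonal matrix formed by $q$ and $q'$.

The numbers $\theta_i=\|V_i-z_i'\|$ satisfy $\theta_i<1$ and $\theta_i\leq\|\mu/\mu_i\|$. Apply Lemma \ref{lem:straight}, and write $v$ for the resulting mixed vector. The matrix $(\mu_iM_{ij}/\mu_j)$ has entries in $\cO$, because $\|\mu\|\leq\|\mu_j\|$ for all $j$. Its determinant is $\det M$, which reduces to $1$. So $f-\beta_1$ is a quadratic form in the $\mu_i(Z_i-Z_i'-v_i)$ whose matrix is congruent under $\GL(\cO)$ to the previous one, and $\|\mu_iv_i\|\leq\|\mu\|$.

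Now shrink. The reduction of the matrix becomes constant and positive definite. The smallest weight now has norm $\|\varpi\mu\|$, while $\|\mu_iv_i\|\leq\|\varpi\|^2\|\mu\|$ and $\|\beta_1\|<\|\varpi\mu\|^2$. As $\|\mu\|^2<\sigma$, condition (1) holds.
\end{proof}

\begin{prop}\label{prop:morse}
If $f$ has rank five below $\sigma$ and a normal form of order $s\geq1$ below $\sigma$, then $f$ is elementary.
\end{prop}

\begin{proof}
We use induction on the length of $u$, together with Remark \ref{rem:changes}. If $\beta=0$ and $v=0$, then Lemma \ref{lem:finish} applies. Otherwise shrink so that $\beta$ is zero or has a homogeneous leading form. Choose $\nu\in L$ with
$$\|\nu\|^2=\max(\|\beta\|,\|\mu_1v_1\|^2,\dots,\|\mu_sv_s\|^2).$$
Let $\tilde v_i$ and $\tilde\beta$ be the reductions of $\mu_iv_i/\nu$ and $\beta/\nu^2$. For $c\in\fo^s$ substitute
$$z_i=c_i+\frac\nu{\mu_i}\xi_i,\qquad z_i'=c_i+\frac\nu{\mu_i}\xi_i'.$$
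Since all $\nu/\mu_i$ are small, $f/\nu^2$ reduces to
$$Q\big(\xi-\xi'-\tilde v(u,\bar c,w)\big)+\tilde\beta(u,\bar c,w),$$
where $Q$ is the positive definite form with matrix $(\bar q_{ij})$. This polynomial has rank at most five, because $\|\nu\|^2<\sigma$.

If $\tilde\beta=0$, we can choose $c$ with $\tilde v(u,\bar c,w)\neq0$, which contradicts Lemma \ref{lem:quad}. So $\|\nu\|^2=\|\beta\|$. By Remark \ref{rem:inv} we have $\tilde\beta=P(\varphi(u)-\psi(w)-\chi(z'))$ for a nonzero nonnegative form $P$. Taking $c=0$ in Lemma \ref{lem:quad} shows that $P$ has degree zero or two.

If the degree is two, apply Lemma \ref{lem:step} and the induction hypothesis. If it is zero, shrink once more. Then $\|\beta\|$ is unchanged and all $\mu_iv_i/\nu$ become small. Now $f$ is a quadratic form in the $\mu_i(z_i-z_i')$ and $\nu$ as in Lemma \ref{lem:finish}.
\end{proof}

We can now prove the local form of our result.

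\begin{thm}\label{thm:local}
Let $t=\sum_{i=1}^5a_i(X)b_i(Y)\in L\langle X,Y\rangle$ be nonnegative. Suppose that $\nabla t=0$ for a set of operators whose directions span a subspace that projects onto the $X$-space and onto the $Y$-space. Then $t$ is elementary.
\end{thm}

\begin{proof}
Let $t\neq0$, and shrink so that its leading form is homogeneous. The expression $t=\beta$ is a normal form of order zero below $\infty$. By Remark \ref{rem:inv} and Lemma \ref{lem:forms}, the leading form is constant, quadratic, or the fourth power of $\varphi(X)-\psi(Y)$ for two nonzero linear forms $\varphi,\psi$. In the first case use Lemma \ref{lem:finish}. In the second use Lemma \ref{lem:step} and Proposition \ref{prop:morse}.

In the remaining case we may divide $t$ by a positive constant and assume that $\bar t=(z-z')^4$, where $z,z'$ are single variables. The $z$- and $z'$-components of each direction agree. So omitting the $z$-component gives directions as required for a full set in $(u,z',w)$. Weierstrass preparation and Lemma \ref{lem:straight} yield, after a coordinate change,
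$$t=U\Pi,\qquad\Pi=g^4+a_2g^2+a_3g+a_4,\qquad g=M\cdot(z-z'-v).$$
Here $U$ and $M$ reduce to $1$, the series $v,a_2,a_3,a_4$ are small and depend only on $(u,Y)$, and $v$ is mixed. We may also use $(g,u,Y)$ as variables for the Tate algebra. Choose $r\in L$ with
$$\|r\|=\max(\|v\|,\|a_2\|^{1/2},\|a_3\|^{1/3},\|a_4\|^{1/4})<1.$$
If $r=0$, then $t=UM^4(z-z')^4$ is elementary. Otherwise consider
$$K=r^{-4}\,\Pi|_{g=rG}=G^4+\frac{a_2}{r^2}G^2+\frac{a_3}{r^3}G+\frac{a_4}{r^4},$$
whose reduction $k=G^4+\tilde a_2G^2+\tilde a_3G+\tilde a_4$ is nonnegative.

\emph{Step 1: the directions kill the $\tilde a_j$.} We have $\nabla\Pi=h\Pi$, where $h=-\nabla U/U$ is small. On the other hand,
$$\nabla\Pi=(4g^3+2a_2g+a_3)\nabla g+g^2\nabla a_2+g\nabla a_3+\nabla a_4.$$
Substitute $g=rG$, divide by $r^4$, and put $A=r^{-1}(\nabla g)|_{g=rG}$. The first summand becomes $A\,\partial K/\partial G$. The others lie in $\cO$, and their sum reduces to $G^2\,\bar\Xi\tilde a_2+G\,\bar\Xi\tilde a_3+\bar\Xi\tilde a_4$. Hence $\|A\|\leq1$, and $\bar A\,\partial k/\partial G$ has degree at most two in $G$. This forces $\bar A=0$, so that
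\begin{equation}\label{eq:A}
\big\|(\nabla g)|_{g=rG}\big\|<\|r\|\qquad\text{and}\qquad\bar\Xi\tilde a_j=0\quad(j=2,3,4).
\end{equation}

\emph{Step 2: $k$ has constant coefficients.} For $c\in\fo$ substitute $z=c+r\xi$ and $z'=c+r\xi'$. Then $t/r^4$ reduces to $k$ evaluated at $G=\xi-\xi'-\tilde v$ and $z'=\bar c$, where $\tilde v$ is the reduction of $v/r$. By Lemma \ref{lem:quart}, $\tilde v$ vanishes for every value $\bar c$. So $\|v\|<\|r\|$, and hence $k\neq G^4$. By \eqref{eq:A} and Remark \ref{rem:inv}, the $\tilde a_j$ are polynomials in $\varphi(u)-\psi(w)-\chi(z')$. The second part of Lemma \ref{lem:quart}, for $c=0$, shows that they are constant.

\emph{Step 3: factorization.} If $k$ has no zero in $\kappa$, then $\Pi$ is a quartic form in $z-z'$ and $r$ as in Lemma \ref{lem:finish}, and we are done. Otherwise a zero of $k$ has even multiplicity. The multiplicity is not four, because $k\neq G^4$ has no cubic term. Thus $k=k_1k_2$ with coprime, monic, nonnegative quadratic factors. Hensel's lemma gives
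$$\Pi=\Pi_1\Pi_2,\qquad\Pi_i=(g-r\alpha_i)^2+\beta_i,$$
where $\alpha_i$ and $\beta_i/r^2$ are elements of $\cO$ that depend only on $(u,Y)$ and reduce to constants. It suffices to prove that both factors are elementary. By symmetry we consider $\Pi_1$. If $k_1$ has no zero in $\kappa$, then Lemma \ref{lem:finish} applies. So let $k_1=(G-\bar\alpha_1)^2$. Then $\|\beta_1\|<\|r\|^2$ and $k_2(\bar\alpha_1)>0$.

First, $\Pi_1$ has rank five below $\|r\|^2$. Indeed, after a substitution that makes $\|\Pi_1\|<\|r\|^2$ we have $\|g-r\alpha_1\|<\|r\|$. Then $\Pi_2/r^2$ reduces to the constant $k_2(\bar\alpha_1)$, so $\Pi_1$ and $t$ have the same leading form.

Next, the equation $g=r\alpha_1$ defines a graph $z=V(u,Y)$ with $\|V-z'\|\leq\|r\|$, and $g-r\alpha_1$ is $z-V$ times a series with reduction $1$. On this graph $\Pi=\beta_1\Pi_2$, and $\Pi_2/r^2$ reduces to a positive constant. In particular $\beta_1\geq0$. By \eqref{eq:A}, the series
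$$\nabla\Pi_2=2(g-r\alpha_2)\big(\nabla g-\nabla(r\alpha_2)\big)+\nabla\beta_2$$
has norm at most $\|r\|^2$ on the graph. The restricted operators therefore satisfy
$$\nabla\beta_1=\beta_1\cdot\big(h-\nabla\Pi_2/\Pi_2\big)\big|_{z=V}\in\cO\beta_1,$$
and they form a full set. Apply Lemma \ref{lem:straight} to $V$ and shrink. We obtain a normal form of $\Pi_1$ of order one below $\|r\|^2$, with $\mu_1=\varpi$ and $\|\mu_1v_1\|\leq\|\varpi\|^2\|r\|$. Proposition \ref{prop:morse} completes the proof.
\end{proof}

\section{Cells and Taylor expansions}\label{sec:global}
We now return to the real numbers.

\begin{thm}\label{thm:kernel}
Let $\sX,\sY\subset\R^5$ be compact semialgebraic sets such that $t(x,y)=\langle x,y\rangle$ is nonnegative on $\sX\times\sY$. Then $\rk_\eps(t)=\eps^{-o(1)}$ as $\eps\to0$.
\end{thm}

\begin{proof}
Suppose that for some $\eta>0$ there are arbitrarily small $\eps$ with $\rk_\eps(t)>\eps^{-13\eta}$.

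\emph{Step 1: cells.} Let $k\subset\R$ be a countable real closed field over which $\sX$ and $\sY$ are defined. Enumerate as $f_1,f_2,\dots$ all semialgebraic functions $\R^5\to\R$ defined over $k$. Given $m$ and $\eps$, let $\Gamma$ consist of $0$ and all numbers $\pm(1+\eps^\eta)^j$, $j\in\mathbb Z$, with absolute value in $[\eps^m,\eps^{-m}]$. Put two points of $\R^5$ in the same \emph{cell} if they give the same signs to all $f_i-\gamma$ with $i\leq m$ and $\gamma\in\Gamma$.

For fixed $m$, quantifier elimination shows that these signs are determined by the signs of $O(|\Gamma|)$ polynomials of bounded degree. A family of $N$ polynomials of bounded degree on $\R^5$ realizes $O(N^5)$ sign conditions \cite{PR}. Since $|\Gamma|=O(\eps^{-\eta}\log(1/\eps))$, there are at most $\eps^{-6\eta}$ cells for small $\eps$. So for each $m$ we find $\eps_m<1/m$, and intersections $\sX_m,\sY_m$ of $\sX,\sY$ with cells, such that
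\begin{equation}\label{eq:bad}
\rk_{\eps_m}(t|_{\sX_m\times\sY_m})\geq\eps_m^{-\eta}.
\end{equation}
Pass to the ultraproduct along a nonprincipal ultrafilter on the indices $m$. We obtain a field $\sR$, an infinitesimal $\eps$, and internal sets $\mathbf X,\mathbf Y$.

\emph{Step 2: the field.} Call $a\in\sR$ \emph{moderate} if $|a|\leq\eps^{-N}$ for some standard $N$, and \emph{negligible} if $|a|\leq\eps^N$ for all standard $N$. Let $R$ be Robinson's field of moderate modulo negligible elements \cite{LR}, and write $[a]$ for the class of $a$. This field is real closed. It is complete for the non-archimedean absolute value
$$\|[a]\|=\operatorname{st}\big(|a|^{1/\log(1/\eps)}\big),$$
which is monotone on $R_{\geq0}$, trivial on $\R$, and satisfies $\|[\eps]\|=e^{-1}$.

Choose $x_0\in\mathbf X$ and $y_0\in\mathbf Y$. A closed semialgebraic set is a finite union of sets given by weak polynomial inequalities, so $[x_0]\in\sX(R)$ and $[y_0]\in\sY(R)$. Let $E$, $E'$ and $L$ be the smallest complete real closed subfields of $R$ containing $k([x_0])$, $k([y_0])$ and $k([x_0],[y_0],[\eps])$, respectively.

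Let $x\in\mathbf X$. If $f_i(x_0)$ is negligible, then so is $f_i(x)$. If $f_i(x_0)$ is moderate but not negligible, then $|f_i(x)/f_i(x_0)-1|\leq\eps^\eta$. The classes of the moderate values $f_i(x_0)$ form a real closed field containing $k([x_0])$, and $[f_i(x_0)]\mapsto[f_i(x)]$ is a well-defined embedding of this field. By continuity we obtain a $k$-embedding
\begin{equation}\label{eq:sigma}
\sigma_x\colon E\to R\quad\text{with}\quad\sigma_x([x_0])=[x],\qquad\|\sigma_xa-a\|\leq e^{-\eta}\|a\|.
\end{equation}
The same holds for $\mathbf Y$ and $E'$.

\emph{Step 3: Taylor expansion.} Fix a rational $q\in(0,\eta)$ and put $\varpi=[\eps]^q$. Choose $\lambda>1$ with $\lambda^2\|\varpi\|<1$. Proposition \ref{prop:der} provides $z_1,\dots,z_d\in E$, algebraically independent over $k$, such that the real closure of $k(z)$ is dense in $E$. It also provides $k$-derivations $D_1,\dots,D_d$ of $L$ that preserve $E$ and satisfy
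$$D_iz_j=\delta_{ij}z_j,\qquad\|D_ia\|\leq\lambda\|a\|.$$
On $E$ the derivations $\partial_i=z_i^{-1}D_i$ commute, since they do so on $k(z)$. Hence
$$\tau\colon E\to E[[T_1,\dots,T_d]],\qquad\tau(a)=\sum_\alpha\frac{z^\alpha\partial^\alpha a}{\alpha!}T^\alpha,$$
is a ring homomorphism with $\tau(z_i)=z_i(1+T_i)$. We have $z_i^j\partial_i^j=D_i(D_i-1)\cdots(D_i-j+1)$, so the coefficient of $T^\alpha$ has norm at most $\lambda^{|\alpha|}\|a\|$.

Evaluation at $T\in R^d$ with $\|T\|<1/\lambda$ therefore gives a continuous $k$-embedding $\tau_T\colon E\to R$. Here and below, the norm of a vector or matrix is the largest norm of an entry. By the Tarski principle $\tau_T([x_0])\in\sX(R)$.

For $x\in\mathbf X$ put $T_i=\sigma_x(z_i)/z_i-1$. Then $\|T\|\leq e^{-\eta}$ by \eqref{eq:sigma}. The embeddings $\sigma_x$ and $\tau_T$ agree on $k(z)$. They preserve the order and are continuous, so they agree on $E$. Thus
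\begin{equation}\label{eq:cover}
\text{every $x\in\mathbf X$ satisfies $[x]=\tau_T([x_0])$ for some $T$ with $\|T\|\leq e^{-\eta}$.}
\end{equation}
In the same way we obtain $z_j'$, $D_j'$ and $\tau'$ for $E'$.

\emph{Step 4: operators.} Let $\mathcal D$ be the finite set of all $D_i$ and $D_j'$. For $D\in\mathcal D$ put $\delta(D)=(Dz_i/z_i)_i\in L^d$. Letting $D$ act on coefficients, we have
\begin{equation}\label{eq:Dtau}
D(\tau a)=\sum_{i=1}^d\delta_i(D)(1+T_i)\frac{\partial(\tau a)}{\partial T_i}\qquad(a\in E).
\end{equation}
Indeed, both sides are $k$-derivations along $\tau$ that are coefficientwise continuous and agree on the $z_i$.

The $\fo$-module generated by the $\delta(D)$ is free of rank $d$, and it contains $\fo^d$ because $\delta(D_i)$ is the $i$-th unit vector. Let $A$ be a matrix whose columns form a basis of it. Then $\|A\|\leq\lambda$ and $\|A^{-1}\|\leq1$. Define $\delta'(D)$ and $A'$ in the same way from the $z_j'$, using the same set $\mathcal D$. Put
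$$x(X)=\tau([x_0])\big|_{T=\varpi AX},\qquad y(Y)=\tau'([y_0])\big|_{T'=\varpi A'Y}.$$
Since $\lambda^2\|\varpi\|<1$, the entries lie in the Tate algebra. By Step 3 the series $t(X,Y)=\langle x(X),y(Y)\rangle$ is nonnegative.

Let $D\in\mathcal D$, and let $\Delta$ be the diagonal matrix with entries $\delta_i(D)$. By \eqref{eq:Dtau} and the chain rule, $\varpi Dt=\Xi t$ for the vector field $\Xi$ whose $X$-components are
$$A^{-1}\delta(D)+A^{-1}\big(\Delta\,\varpi A+D(\varpi A)\big)X$$
and whose $Y$-components are analogous. The first summand lies in $\fo^d$, and the second has norm at most $\lambda^2\|\varpi\|<1$. So $\Xi-\varpi D$ is an operator that kills $t$. The vectors $A^{-1}\delta(D)$ generate $\fo^d$, and likewise on the $Y$-side. Hence the hypothesis of Theorem \ref{thm:local} holds, and $t(X,Y)$ is elementary.

\emph{Step 5: back to $\sR$.} By \eqref{eq:cover}, each $[x]$ with $x\in\mathbf X$ equals $x(X)$ for some $X\in R^d$ with $\|X\|\leq e^{q-\eta}$. The same holds for $\mathbf Y$. Fix a real $\theta\in(0,\eta-q)$ and let $\rho=e^{-\theta}$. There is a sum $P$ of products of squares $(\varphi(X)-\psi(Y))^2$, with polynomials $\varphi,\psi$, such that $\|t-P\|_\rho\leq e^{-2}$. Choose polynomial maps $x^\natural,y^\natural$ within $e^{-2}$ of $x(X),y(Y)$ in norm. Lift the finitely many coefficients of all these polynomials to $\sR$.

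For each $x\in\mathbf X$ there is $X\in\sR^d$ with $|X_i|\leq\eps^\theta$ and $|x-x^\natural(X)|\leq\eps^{3/2}$. This condition is internal, so we can choose $X=X(x)$ as an internal function of $x$. Choose $Y(y)$ likewise. The class of $\langle x,y\rangle-P(X(x),Y(y))$ has norm at most $e^{-3/2}$. Therefore
$$|\langle x,y\rangle-P(X(x),Y(y))|\leq\eps/2\qquad\text{on }\mathbf X\times\mathbf Y.$$
The function $P(X(x),Y(y))$ is of the form in Lemma \ref{lem:fold}, with a standard constant $C$. By \L o\'s's theorem there is a constant $C'$ such that $\rk_{\eps_m}(t|_{\sX_m\times\sY_m})\leq(\log(2/\eps_m))^{C'}$ for infinitely many $m$. This contradicts \eqref{eq:bad}.
\end{proof}

\begin{thm}\label{thm:main}
Every compact convex semialgebraic set $K\subset\R^4$ satisfies $\xc_\eps(K)=\eps^{-o(1)}$ as $\eps\to0$.
\end{thm}

\begin{proof}
Passing to the affine hull, translating and scaling, we may assume that $K\subseteq B\subset\R^n$ has $0$ in its interior, where $n\leq4$. Apply Theorem \ref{thm:kernel} to $\{1\}\times K$ and $\{1\}\times(-K^\circ)$, with accuracy $\eps^2$. In Lemma \ref{lem:yann} we then have $M=\eps^{-o(1)}$, so $2M\eps^2\leq\eps$ for small $\eps$.
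\end{proof}

\begin{cor}
Let $C\subset\R^3$ be compact, convex and semialgebraic, and let $g\colon C\to\R$ be continuous, convex and semialgebraic. Then there is a polyhedral shadow $Q\subset\R^4$ of size $\eps^{-o(1)}$ such that
$$g(x)-\eps\leq\min\{s\mid(x,s)\in Q\}\leq g(x)\qquad\text{for all }x\in C.$$
\end{cor}

\begin{proof}
By the \L ojasiewicz inequality $g$ is H\"older continuous. Apply Theorem \ref{thm:main} to the set $\{(x,s)\mid x\in C,\ g(x)\leq s\leq\max g\}$, with a suitable fixed power of $\eps$ as the accuracy.
\end{proof}

\begin{ex}
Theorem \ref{thm:main} applies to a compact base of every closed pointed convex semialgebraic cone in $\R^5$. This includes all pointed hyperbolicity cones in five variables, however singular their boundary. It also includes the Hankel cone of \cite{F1}, so the absence of a second-order cone representation is no obstacle.
\end{ex}

\section{Dimension five}\label{sec:five}
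The kernel of Example \ref{ex:six} is a submatrix of the slack function of the $3\times3$ positive semidefinite cone. The usual $L^2$ smoothing estimate for averages over lines shows that it has no short approximate factorizations.

\begin{prop}\label{prop:five}
The five-dimensional set $K$ of positive semidefinite $3\times3$ matrices of trace one satisfies $\xc_\eps(K)\geq c\,\eps^{-1/4}/\log(1/\eps)$ for some $c>0$ and all small $\eps$.
\end{prop}

\begin{proof}
Let $f=(p-q-uv)^2$ for $(u,p)\in[0,1]^2$ and $(v,q)\in[0,1]\times[-2,1]$. Put $x=(1,u,p)$ and $\ell=(-q,-v,1)$. Let $Q$ be a polyhedral shadow of size $N$ with $K\subseteq Q\subseteq K+\eps B$, in the Frobenius norm. The affine function $A\mapsto\ell^\top A\ell+6\eps$ is nonnegative on $Q$. By Farkas' lemma its pullback to the polyhedron is a nonnegative combination of $1$ and the $N$ slacks. Evaluating at a preimage of $xx^\top/|x|^2$ and multiplying by $|x|^2\leq3$ gives $\rk_{18\eps}(f)\leq N+1$.

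It therefore suffices to prove the lower bound for $N$ when $|f-\sum_{i=1}^Na_ib_i|\leq\eps$ with $a_i,b_i\geq0$. Rounding the arguments to a grid changes $f$ by $O(\eps)$, so we may assume that $a_i,b_i$ are step functions. Normalize them so that $\max a_i=1$. Then $b_i\leq10$. Put $\delta=2\sqrt\eps$, extend all functions by zero, and define for $s\in[0,\delta]$
$$I_s(a,b)=\int a(u,p)\,b(v,p-uv-s)\,du\,dv\,dp.$$
Taking Fourier transforms in the second variable gives
$$I_s(a,b)=\frac1{2\pi}\int e^{-i\xi s}\iint\overline{\hat a(u,\xi)}\,\hat b(v,\xi)\,e^{-i\xi uv}\,du\,dv\,d\xi.$$
By Plancherel's theorem the inner integral is at most $(2\pi/|\xi|)^{1/2}\|\hat a(\cdot,\xi)\|_2\|\hat b(\cdot,\xi)\|_2$ in absolute value. Since $|e^{-i\xi\delta}-1|\leq(2|\xi|\delta)^{1/2}$, we get
\begin{equation}\label{eq:radon}
|I_\delta(a,b)-I_0(a,b)|\leq C\sqrt\delta\,\|a\|_2\|b\|_2.
\end{equation}

Write $a_ib_i=\iint\mathbf 1_{a_i>\alpha}\mathbf 1_{b_i>\beta}\,d\alpha\,d\beta$ with $(\alpha,\beta)\in[0,1]\times[0,10]$. At the pairs over which $I_\delta$ integrates we have $a_ib_i\leq2\delta^2$. So only the region $\alpha\beta\leq2\delta^2$ contributes to $I_\delta(a_i,b_i)$, and its area is $O(\delta^2\log(1/\delta))$. Applying \eqref{eq:radon} to the indicator functions yields
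$$I_\delta(a_i,b_i)\leq I_0(a_i,b_i)+O(\delta^{5/2}\log(1/\delta)).$$
Finally, $\sum_iI_s(a_i,b_i)$ is within $\eps$ of $s^2$. Summing over $i$ gives $\delta^2/2\leq O(N\delta^{5/2}\log(1/\delta))$, which is the claim.
\end{proof}

Since $K$ embeds into $\R^n$ for all $n\geq5$, this completes the proof of the theorem in the introduction.

\appendix
\section{Bounded derivations}\label{app:der}
We construct the derivations used in Section \ref{sec:global}. The construction is a form of the almost orthogonal transcendence bases known from non-archimedean geometry; compare \cite{Te}. We say that a derivation $D$ is \emph{bounded by $\lambda$} if $\|Da\|\leq\lambda\|a\|$ for all $a$.

\begin{lem}\label{lem:alg}
Let $F$ be a complete non-archimedean field of residue characteristic zero. If a derivation of $F$ is bounded by $\lambda$, then so is its extension to any algebraic extension $F'$.
\end{lem}

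\begin{proof}
We may assume that $F'/F$ is finite. In residue characteristic zero the degree equals the product of the ramification index and the residue degree \cite{EP}. Hence $F'$ has an $F$-basis $(b_i)$ with $\|\sum c_ib_i\|=\max\|c_ib_i\|$. Then $D$ is bounded on $F'$ by $N=\max(\lambda,\max_i\|Db_i/b_i\|)$.

Suppose that $N>\lambda$, and let $b$ be a basis element with $\|Db/b\|=N$. Write $b^n=cu$ with $n\geq1$, $c\in F$ and $\|u\|=1$. Then $\|Du\|=\|nDb/b-Dc/c\|=N$. Let $p$ be a monic lift of the minimal polynomial of the residue of $u$. We have $\|p'(u)\|=1$ and $\|p(u)\|<1$. Writing $p^D$ for the polynomial with differentiated coefficients, we obtain
$$N=\|p'(u)Du\|=\|D(p(u))-p^D(u)\|\leq\max(N\|p(u)\|,\lambda)<N,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop:der}
Let $k\subseteq E\subseteq L\subseteq R$ be as in the proof of Theorem \ref{thm:kernel}, and let $\lambda>1$. There are $z_1,\dots,z_d\in E$, algebraically independent over $k$, such that the real closure of $k(z)$ is dense in $E$, and there are $k$-derivations $D_1,\dots,D_d$ of $L$, bounded by $\lambda$ and preserving $E$, with $D_iz_j=\delta_{ij}z_j$.
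\end{prop}

\begin{proof}
The closure in $R$ of a real closed subfield is real closed. Start with the trivially valued field $k$ and adjoin the coordinates of $[x_0]$, then those of $[y_0]$, and then $[\eps]$. After each step pass to the closure of the real closure, and skip elements that are already present. There are at most eleven steps, and the field $E$ occurs along the way. Put $\lambda_1=\lambda^{1/11}$.

Consider a step in which $w$ is adjoined to a complete real closed field $F$, whose derivations constructed so far are bounded by $\lambda_0\geq1$. The distance from $w$ to $F$ is positive. Subtracting an element of $F$ from $w$, we may assume that this distance is at least $\|w\|/\lambda_1$. The absolute value extends to $R(\sqrt{-1})$ as the maximum of the norms of the real and imaginary parts. For all $a\in F(\sqrt{-1})$ we therefore have
$$\max(\|w\|,\|a\|)\leq\lambda_1\|w-a\|.$$

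Extend the old derivations to $F(w)$ by $Dw=0$, and add the new derivation $w\,d/dw$, which vanishes on $F$. Every nonzero element of $F(w)$ is a constant times a quotient of products of factors $w-a$. By the inequality above, the logarithmic derivative of each factor has norm at most $\lambda_0\lambda_1$. So all our derivations are bounded by $\lambda_0\lambda_1$ on $F(w)$. They extend with the same bound to the closure of $F(w)$ by continuity, then to its real closure by Lemma \ref{lem:alg}, and then to the closure of that field.

Let $z_1,\dots,z_d$ be the elements $w$ used up to $E$, and let $D_1,\dots,D_d$ be the corresponding derivations, extended to $L$ in the remaining steps. They have the required properties.
\end{proof}

\end{document}
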